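\documentclass[english,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Log canonical del Pezzo foliations via adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Figueredo's classification of the projective manifolds that carry a log canonical del Pezzo foliation of rank at least $3$.

  \medskip

  \noindent {\bf Classification codes}: 14M22, 14N30, 37F75.
\end{abstract}

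\maketitle

\section{Introduction}

Let $X$ be a projective manifold of dimension $n$. A foliation $\mathcal{F}$ of rank $r$ on $X$ is given by its tangent sheaf, a saturated involutive subsheaf $T_{\mathcal{F}} \subsetneq T_X$ of rank $r$. Its canonical class is $K_{\mathcal{F}} = -c_1(T_{\mathcal{F}})$, and $\mathcal{F}$ is called Fano when $-K_{\mathcal{F}}$ is ample.

Like Fano manifolds, Fano foliations are sorted by their index, the divisibility of $-K_{\mathcal{F}}$ in $\Pic(X)$. The index never exceeds $r$, and the value $r$ occurs only on projective spaces (\cite[Theorem 1.1]{ADK08}). The foliations of index $r-1$ are the del Pezzo foliations. For them we can write
$$-K_{\mathcal{F}} \sim (r-1)L$$
with $L$ an ample divisor. Their study rests on the following theorem of Araujo and Druel.

\begin{thm}[{\cite[Theorem 1.1]{AD13}}]\label{integrable}
On a projective manifold other than a projective space, every del Pezzo foliation is algebraically integrable and has rationally connected general leaves.
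\end{thm}

In \cite{AD13} and \cite{AD16}, Araujo and Druel classified the del Pezzo foliations of rank at least $3$ that are both log canonical and locally free along a general leaf. Figueredo \cite{Fig22} dispensed with local freeness: he proved that a manifold with a log canonical del Pezzo foliation of rank at least $3$ is a projective space, a quadric, or a $\mathbb{P}^m$-bundle over $\mathbb{P}^k$. The purpose of this paper is to give a simpler proof of his theorem, which we obtain with $k=1$.

\begin{thm}\label{main}
Suppose that a projective manifold $X$ of dimension $n$ carries a del Pezzo foliation of rank $r \geq 3$ whose singularities are log canonical in the sense of McQuillan. Then $X$ is isomorphic to one of the following:
\begin{itemize}
\item a $\mathbb{P}^{n-1}$-bundle over $\mathbb{P}^1$;
\item $\mathbb{P}^n$, or a smooth quadric $Q^n \subset \mathbb{P}^{n+1}$.
\end{itemize}
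\end{thm}

The proof in \cite{Fig22} has three branches, each of which goes through a seven-item list of possible log leaves. Two of them compare $\mathcal{F}$ with the rationally connected quotients of $X$, and lead either to a projective bundle, through \cite[Proposition 7.13]{AD13}, or to $\rho(X)=1$. The third shows that if $\rho(X)=1$, then $X$ has index at least $n-1$. It then excludes index $n-1$, using the classification of del Pezzo manifolds and vanishing theorems for twisted forms on weighted complete intersections and on linear sections of $G(2,5)$.

We use none of these tools, and the Picard number of $X$ plays no role. Instead we prove one statement, that $K_X+(n-1)L$ is not nef (theorem \ref{notnef}), and the adjunction theorem of Fujita and Ionescu then yields all the manifolds of theorem \ref{main} at once. There are three steps.
\begin{enumerate}
\item A general log leaf $(F,\Delta)$ is a variety of minimal degree, and $\Delta$ has degree $2$.
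\item The image of $\sing(\Delta)$ in $X$ does not move with the leaf. Neither does the image of $\Delta$, if $\Delta$ is irreducible.
\item So many lines meet one of these fixed sets that some line $\ell$ has $-K_X\cdot \ell \geq n$.
\end{enumerate}

Step (1) is \cite[Lemma 2.14]{AD16}, whose short proof we repeat. The idea of counting lines that meet a subvariety common to all leaves is also due to Araujo and Druel \cite{AD16}, and our count is a form of \cite[Lemma 3.6]{Fig22}. For foliations of codimension $1$, they had already recovered $X$ from the lengths of its extremal rays in \cite{AD14}. What is new is step (2). The subvariety used in \cite{AD16} and \cite{Fig22} is an unspecified log canonical center of $(F,\Delta)$, so every center has to be tried, and the worst one gives only the bound $n-1$. Step (2) lets us choose the subvariety, and the right choice always gives $n$.

Apart from theorem \ref{integrable}, we quote only general facts about log leaves and about polarized varieties. They are stated in section \ref{background}. All varieties are irreducible and defined over $\mathbb{C}$, and divisors have integer coefficients.

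\section{General background}\label{background}

We first recall the log leaves of an algebraically integrable foliation, and then the results we need on vanishing, adjunction and rational curves. Throughout, $\mathcal{F}$ is a foliation of rank $r$ on a projective manifold $X$.

\begin{defi}[{see \cite[3.9]{AD13}}]
The foliation $\mathcal{F}$ is log canonical in the sense of McQuillan if the following holds for every projective birational morphism $\mu\colon \tilde X \to X$ from a normal variety, with induced foliation $\tilde{\mathcal{F}}$. In $K_{\tilde{\mathcal{F}}} - \mu^*K_{\mathcal{F}}$, every exceptional prime divisor has coefficient at least $-1$, and the $\tilde{\mathcal{F}}$-invariant ones have coefficient at least $0$.
\end{defi}

\begin{defi}[{\cite[Lemma 3.2, Definition 3.4 and Remark 3.8]{AD13}}]\label{logleaf}
Suppose that $\mathcal{F}$ is algebraically integrable. Let $Y$ be the normalization of the subvariety of $\Chow(X)$ whose general point is the closure of a leaf, and let $U$ be the normalized universal cycle, with projections $\pi\colon U \to Y$ and $e\colon U \to X$. The morphism $e$ is birational, and it is finite on the fibers of $\pi$. For $y$ in a dense open set $Y^\circ \subset Y$, the fiber $F_y=\pi^{-1}(y)$ is the normalization of the closure of a leaf, and $\mathcal{F}$ induces a nonzero map $\Omega^r_{F_y} \to e^*\mathcal{O}_X(K_{\mathcal{F}})_{|F_y}$. Its divisor of zeros $\Delta_y \geq 0$ satisfies
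$$K_{F_y}+\Delta_y \sim (e^*K_{\mathcal{F}})_{|F_y}.$$
We call $(F_y,\Delta_y)$ a general log leaf. We often omit the subscript, and we shrink $Y^\circ$ whenever convenient.
\end{defi}

\begin{prop}[{\cite[Lemma 2.12]{AD19} and \cite[Proposition 3.11]{AD13}}]\label{basic}
A general log leaf satisfies $\sing(F) \subset \Supp(\Delta)$. If $\mathcal{F}$ is log canonical in the sense of McQuillan, then the pair $(F,\Delta)$ is log canonical, and in particular $\Delta$ is reduced.
\end{prop}

\begin{rmk}[{\cite[3.10]{AD16}}]\label{curves}
Let $B \to Y$ be a nonconstant morphism from a smooth projective curve, with image meeting $Y^\circ$. Let $Z$ be the normalization of $U\times_Y B$, with projections $f\colon Z \to B$ and $g\colon Z \to X$. Then $\mathcal{F}$ induces a nonzero map $\Omega^r_{Z/B} \to g^*\mathcal{O}_X(K_{\mathcal{F}})$. If $D \geq 0$ is its divisor of zeros, then the general fibers of $(Z,D) \to B$ are log leaves. After replacing $B$ by a finite cover, the fibers of $f$ are reduced. Then $f$ is smooth in codimension $1$, and therefore
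\begin{equation}\label{family}
K_{Z/B}+D \sim g^*K_{\mathcal{F}}.
\end{equation}
After a further finite cover, each component of $D$ that dominates $B$ has irreducible general fiber. We always assume that these base changes have been made.
\end{rmk}

We will use two forms of Kodaira vanishing.

\begin{thm}[{\cite[Theorem 8.1]{Fujino} and \cite[Theorem 9.4.17]{Laz04}}]\label{vanishing}
Let $V$ be a normal projective variety, $D$ an effective divisor with $K_V+D$ Cartier, and $N$ a Cartier divisor.
\begin{enumerate}
\item If $(V,D)$ is log canonical and $N-(K_V+D)$ is ample, then $H^i(V,\mathcal{O}_V(N))=0$ for $i>0$.
\item If $N-(K_V+D)$ is nef and big, then $H^i(V,\mathcal{O}_V(N)\otimes \mathcal{J})=0$ for $i>0$, where $\mathcal{J} \subset \mathcal{O}_V$ is the multiplier ideal of $(V,D)$.
\end{enumerate}
\end{thm}

The next lemma is the usual adjunction formula (see \cite[Section 4.1]{Kol13}). We recall its proof, since we need to know where the correction term is supported.

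\begin{lem}\label{adjunction}
Let $Z$ be a normal variety and $D$ an effective divisor with $K_Z+D$ Cartier. Let $\nu\colon S \to E$ be the normalization of a component $E$ of $D$ of coefficient $1$. Then $\nu^*(K_Z+D) \sim K_S+D_S$, where $D_S$ is an effective divisor lying over $\sing(\Supp(D))$.
\end{lem}

\begin{proof}
After removing a subset of codimension at least $3$, we may assume that $Z$ is Cohen--Macaulay. Then the residue map $\omega_Z(E) \to \omega_E$ is surjective, and $\nu_*\omega_S \subset \omega_E$. Let $\sigma$ be a local generator of $\omega_Z(D) \supset \omega_Z(E)$. Every local section of $\nu_*\omega_S$ is a regular multiple of $\res(\sigma)$, so the rational form $\res(\sigma)$ vanishes along no divisor of $S$. Let $D_S$ be its divisor of poles, which does not depend on $\sigma$. Near a point of $E$ at which $\Supp(D)$ is smooth, we have $D=E\cong S$, and $\res(\sigma)$ is regular.
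\end{proof}

The following two classical theorems will be applied to the leaves and to $X$, respectively.

\begin{thm}[{\cite[Sections 4 and 5]{Fuj90}, \cite[Theorem 1]{EH87}}]\label{minimal}
Let $L$ be an ample Cartier divisor on a normal projective variety $F$ of dimension $r$. Then $h^0(F,L) \leq L^r+r$. If equality holds, then $L$ is very ample and embeds $F$ as a variety of minimal degree, that is, as $\mathbb{P}^r$, a quadric hypersurface, a possibly singular rational normal scroll of degree at least $3$, the Veronese surface, or a cone over the Veronese surface.
\end{thm}

\begin{thm}[{\cite[Theorems 1 and 2]{Fuj87}, \cite{Ion86}}]\label{fujitaionescu}
Let $L$ be an ample divisor on a projective manifold $X$ of dimension $n \geq 3$. If $K_X+(n-1)L$ is not nef, then $X$ is $\mathbb{P}^n$, a smooth quadric $Q^n$, or a $\mathbb{P}^{n-1}$-bundle over a smooth curve.
\end{thm}

\begin{rmk}[{\cite[II.1.7, II.3.10 and II.3.11]{Kol96}}]\label{free}
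Given an ample divisor $L$ on $X$, a line will mean a morphism $u\colon \mathbb{P}^1 \to X$ with $\deg u^*L=1$, or its image. Lines form a subscheme of finite type of $\Hom(\mathbb{P}^1,X)$. Hence there is a dense open set $X^\circ \subset X$ such that every line $u$ meeting $X^\circ$ is free, meaning that $u^*T_X$ is globally generated. At such a $u$, the space of morphisms with the same value at $\infty$ has dimension $h^0(\mathbb{P}^1,u^*T_X(-1)) = -\deg u^*K_X$.
\end{rmk}

\section{Statement and proof of results}

In this section, $X\not\cong\mathbb{P}^n$ and $\mathcal{F}$ are as in theorem \ref{main}, and $L$ is an ample divisor with $-K_{\mathcal{F}} \sim (r-1)L$. We also write $L$ for its pullbacks. By theorem \ref{integrable}, $\mathcal{F}$ is algebraically integrable, and its general log leaf satisfies
\begin{equation}\label{leaf}
K_F+\Delta \sim -(r-1)L.
\end{equation}

We begin with a rigidity lemma for families over a curve. The first half of its proof is a known argument showing that a relative anticanonical divisor cannot be nef and big; compare \cite[Proposition 4.1]{PS98}, \cite[Theorem 3.1]{ADK08} and \cite[Section 5]{AD13}.

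\begin{lem}\label{rigid}
Let $f\colon S \to B$ be a morphism from a normal projective variety onto a smooth curve, whose general fiber $S_b$ is irreducible and klt. Let $g\colon S \to X$ be a morphism that is finite on the fibers of $f$. Suppose that
$$K_{S/B}+D \sim g^*K_{\mathcal{F}}$$
for an effective divisor $D$ supported on fibers of $f$. Then for general $b,b' \in B$ there is an isomorphism $S_b \cong S_{b'}$ commuting with $g$.
\end{lem}

\begin{proof}
Suppose first that $g$ is generically finite onto its image. Then $f^*K_B-(K_S+D) \sim -g^*K_{\mathcal{F}}$ is nef and big. Let $\mathcal{J}$ be the multiplier ideal of $(S,D)$. By the Leray spectral sequence and theorem \ref{vanishing}(2),
$$H^1(B,\omega_B\otimes f_*\mathcal{J}) \subset H^1(S,f^*\omega_B\otimes \mathcal{J})=0.$$
The pair $(S,D)$ is klt near a general fiber, so $f_*\mathcal{J}$ is a nonzero ideal of $f_*\mathcal{O}_S=\mathcal{O}_B$. By Serre duality, the group on the left is dual to $\Hom(f_*\mathcal{J},\mathcal{O}_B)\neq 0$, a contradiction.

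Hence $T=g(S)$ has dimension $\dim(S)-1$, and $S_b \to T$ is finite and surjective. Since $S$ is normal, $\sing(S)$ does not dominate $T$. So there is a smooth dense open set $T^\circ \subset T$ over which $g$ is smooth. Let $\Gamma$ be a component of a fiber of $g$ over $T^\circ$. It is a smooth projective curve with trivial normal bundle. It dominates $B$, and so is not contained in $D$. Therefore
$$0 = (K_{S/B}+D)\cdot \Gamma \geq \deg K_\Gamma - f^*K_B\cdot\Gamma,$$
and $\Gamma \to B$ is \'etale by the Hurwitz formula. As this holds for every $\Gamma$, the finite morphism $(g,f)\colon g^{-1}(T^\circ) \to T^\circ\times B$ is \'etale. Since $B$ is connected, its restrictions over the slices $T^\circ\times\{b\}$ are isomorphic as topological coverings of $T^\circ$, hence as finite \'etale covers. For general $b$, the normal variety $S_b$ is the normalization of $T$ in the function field of this cover, and the lemma follows.
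\end{proof}

We now carry out step (1), following \cite[Corollary 2.13]{AD19} and \cite[Lemma 2.14]{AD16}.

\begin{lem}\label{degree}
The divisor $L$ embeds $F$ as a variety of minimal degree. Under this embedding, $\Delta$ is either an irreducible quadric of dimension $r-1$, or a sum $H_1+H_2$ of two distinct linear spaces of dimension $r-1$.
\end{lem}

\begin{proof}
First, $\Delta \neq 0$. Otherwise $F$ is smooth by proposition \ref{basic}, and lemma \ref{rigid} applies to a family $Z \to B$ as in remark \ref{curves}. Such a family exists because $\dim(Y)=n-r>0$. Its general members would all have the same image in $X$, which is absurd.

By \eqref{leaf} and theorem \ref{vanishing}(1), we have $\chi(F,tL)=h^0(F,tL)$ for $t \geq 2-r$. So this polynomial vanishes at $t=-1,\dots,2-r$ and equals $1$ at $t=0$. It therefore has the form
$$\chi(F,tL)=\binom{t+r}{r}+\alpha\binom{t+r-1}{r}+\beta\binom{t+r-2}{r}$$
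with $\alpha,\beta\in\mathbb{Q}$. Setting $t=1$, and comparing the two leading coefficients with Riemann--Roch, we get
\begin{gather*}
h^0(F,L)=r+1+\alpha, \qquad L^r=1+\alpha+\beta,\\
-K_F\cdot L^{r-1}=(r+1)+(r-1)\alpha+(r-3)\beta.
\end{gather*}
Thus $\beta=L^r+r-h^0(F,L)$, which is a nonnegative integer by theorem \ref{minimal}. On the other hand, \eqref{leaf} gives $0<\Delta\cdot L^{r-1}=2-2\beta$. Hence $\beta=0$. So $F$ has minimal degree, and the reduced divisor $\Delta$ has degree $2$.
\end{proof}

Step (2) consists in restricting \eqref{family} to the boundary, once or twice, and applying lemma \ref{rigid}.

\begin{prop}\label{fixed}
Let $(F,\Delta)$ be a general log leaf.
\begin{enumerate}
\item If $\Delta$ is irreducible, then $e(\Delta)$ and $e(\sing(\Delta))$ do not depend on the leaf.
\item If $\Delta=H_1+H_2$, then $H_1\cap H_2\cong\mathbb{P}^{r-2}$, and $e(H_1\cap H_2)$ does not depend on the leaf.
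\end{enumerate}
\end{prop}

\begin{proof}
After shrinking $Y^\circ$, all the $\Delta_y$ fall under the same case, and each of the subsets of $X$ in the statement is either always empty or given by a morphism $Y^\circ \to \Chow(X)$. So it suffices to prove the assertions for the general members of an arbitrary family $(Z,D) \to B$ as in remark \ref{curves}.

Let $S$ be the normalization of a component of $D$ that dominates $B$. This component has coefficient $1$, because $\Delta$ is reduced. The components of $\Delta$ are normal by lemma \ref{degree}, so the general fiber $S_b$ is one of them. By \eqref{family} and lemma \ref{adjunction}, there is an effective divisor $D_S$ with $K_{S/B}+D_S \sim (g^*K_{\mathcal{F}})_{|S}$. In particular,
\begin{equation}\label{boundary}
K_{S_b}+{D_S}_{|S_b} \sim -(r-1)L.
\end{equation}

In case (1), $S_b=\Delta$ is an irreducible quadric in $\mathbb{P}^r$. It is klt, and $K_{S_b}\sim -(r-1)L$. By \eqref{boundary}, $D_S$ is supported on fibers. Lemma \ref{rigid} shows that the morphisms $e\colon\Delta \to X$ attached to two general points of $B$ are isomorphic, which proves (1).

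In case (2), we may assume that $S_b=H_1\cong\mathbb{P}^{r-1}$. By \eqref{boundary}, ${D_S}_{|S_b}$ is a hyperplane of $H_1$. By lemma \ref{adjunction}, it lies in $\sing(\Delta)=H_1\cap H_2$, so it equals $H_1\cap H_2$. Thus exactly one component of $D_S$ dominates $B$, and it has coefficient $1$. Let $S'$ be its normalization. A second application of lemma \ref{adjunction} gives $K_{S'/B}+D_{S'} \sim (g^*K_{\mathcal{F}})_{|S'}$ with $D_{S'}$ effective. The general fiber $S'_b=H_1\cap H_2\cong\mathbb{P}^{r-2}$ has canonical class $-(r-1)L$, so $D_{S'}$ is supported on fibers. Lemma \ref{rigid}, applied to $S'$, proves (2).
\end{proof}

We turn to step (3). The hypothesis $r\geq 3$ enters in the next proof, where it makes certain linear spaces nonempty.

\begin{prop}\label{lines}
There is a subvariety $T \subset X$, contained in the closure of every general leaf, with the following property. For a Zariski dense set of points $x \in X$, the set of points of $T$ joined to $x$ by a line is nonempty and has dimension at least $\dim(T)-1$.
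\end{prop}

\begin{proof}
The morphism $e\colon F \to X$ is finite and sends lines to lines. So it suffices to find a subvariety $W \subset F$, among those in proposition \ref{fixed}, such that each $x \in F\setminus\Delta$ is joined by lines of $F$ to a nonempty subset of $W$ of codimension at most $1$. One of the three choices of $W$ made below occurs for a dense set of leaves, and for that choice we take $T=e(W)$.

Suppose first that $F$ is a cone over the Veronese surface. Then $F\cong\mathbb{P}(1,1,1,2,\dots,2)$, with $\mathcal{O}_F(L)\cong\mathcal{O}(2)$ and $\mathcal{O}_F(-K_F)\cong\mathcal{O}(2r-1)$. By \eqref{leaf}, $\Delta\in|\mathcal{O}(1)|$. So $\Delta$ is a cone over a smooth conic, and $\sing(\Delta)$ is the vertex $\mathbb{P}^{r-3}$ of $F$. We take $W=\sing(\Delta)$. It is nonempty, and all its points are joined to $x$.

In the remaining cases, the smooth point $x$ lies on a closed family of lines $\ell\subset F$ of dimension at least $r-2$. Namely, we take all the lines through $x$ if $F$ is $\mathbb{P}^r$ or a quadric, and the lines through $x$ in its ruling $\mathbb{P}^{r-1}$ if $F$ is a scroll. Each of these lines meets $\Delta$. Indeed, a line $\ell$ missing $\Delta$ lies in the smooth locus of $F$, by proposition \ref{basic}. There $-K_F\cdot\ell$ equals $r+1$ for $\mathbb{P}^r$, and $r$ for a quadric or a scroll, whereas \eqref{leaf} would give $-K_F\cdot\ell=r-1$.

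Two lines through $x$ have no other common point. So our lines meet $\Delta$ in a closed set $\Lambda$ with $\dim(\Lambda)\geq r-2\geq 1$. If $\Delta$ is irreducible, we take $W=\Delta$. If $\Delta=H_1+H_2$, we take $W=H_1\cap H_2\cong\mathbb{P}^{r-2}$. A component of $\Lambda$ of dimension at least $r-2$ lies in some $H_i\cong\mathbb{P}^{r-1}$, and it meets the hyperplane $W\subset H_i$ in a nonempty set of dimension at least $r-3$.
\end{proof}

\begin{thm}\label{notnef}
There is a line $\ell\subset X$ with $-K_X\cdot\ell\geq n$. In particular, $K_X+(n-1)L$ is not nef.
\end{thm}

\begin{proof}
Take $T$ as in proposition \ref{lines} and $X^\circ$ as in remark \ref{free}, and consider the constructible set
$$\Phi=\{(x,t)\in X^\circ\times T \mid u(0)=x \text{ and } u(\infty)=t \text{ for some line } u\}.$$
Projecting to $X^\circ$, we get $\dim(\Phi)\geq n+\dim(T)-1$. Hence some fiber $\Phi_t$ of the projection to $T$ has dimension at least $n-1$.

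Let $M$ be the space of lines $u$ with $u(0)\in X^\circ$ and $u(\infty)=t$. Evaluation at $0$ maps $M$ onto $\Phi_t$. Its fibers have positive dimension, since we can compose $u$ with the automorphisms of $\mathbb{P}^1$ fixing $0$ and $\infty$. So $M$ has dimension at least $n$ at some point $u$, and remark \ref{free} gives $-\deg u^*K_X\geq n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We may assume that $X\not\cong\mathbb{P}^n$. By theorems \ref{notnef} and \ref{fujitaionescu}, either $X\cong Q^n$, or there is a $\mathbb{P}^{n-1}$-bundle $p\colon X\to C$ over a smooth curve. Consider the second case. The closures of the general leaves all contain $T$, and they cover a dense subset of $X$. So they cannot all lie in fibers of $p$. Thus a rationally connected variety dominates $C$, and $C\cong\mathbb{P}^1$.
\end{proof}

\begin{rmk}
In the bundle case we also recover the bound $r\leq 3$ of \cite[Theorem 3.3]{Fig22}, by a computation from the proof of \cite[Theorem 2.15]{AD16}. Since $F$ maps onto a curve, $\rho(F)\geq 2$. So $F$ is not $\mathbb{P}^r$, a quadric or a cone, and it must be a smooth scroll $\mathbb{P}(\mathcal{O}_{\mathbb{P}^1}(a_1)\oplus\dots\oplus\mathcal{O}_{\mathbb{P}^1}(a_r))$ with $1\leq a_1\leq\dots\leq a_r$. If $P$ is a ruling, then \eqref{leaf} reads $\Delta\sim L-(a_1+\dots+a_r-2)P$. This class is effective only if $a_1+\dots+a_{r-1}\leq 2$, which forces $r=3$.
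\end{rmk}

\begin{thebibliography}{ADK08}

\bibitem[AD13]{AD13}
Carolina Araujo and St\'ephane Druel.
\newblock On {F}ano foliations.
\newblock {\em Advances in Mathematics}, 238:70--118, 2013.

\bibitem[AD14]{AD14}
Carolina Araujo and St\'ephane Druel.
\newblock On codimension 1 del {P}ezzo foliations on varieties with mild singularities.
\newblock {\em Mathematische Annalen}, 360(3-4):769--798, 2014.

\bibitem[AD16]{AD16}
Carolina Araujo and St\'ephane Druel.
\newblock On {F}ano foliations 2.
\newblock In {\em Foliation Theory in Algebraic Geometry}, pages 1--20. Springer, 2016.
\newblock Numbering as in arXiv:1404.4628.

\bibitem[AD19]{AD19}
Carolina Araujo and St\'ephane Druel.
\newblock Characterization of generic projective space bundles and algebraicity of foliations.
\newblock {\em Commentarii Mathematici Helvetici}, 94(4):833--853, 2019.
\newblock Numbering as in arXiv:1711.10174.

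\bibitem[ADK08]{ADK08}
Carolina Araujo, St\'ephane Druel, and S\'andor~J. Kov\'acs.
\newblock Cohomological characterizations of projective spaces and hyperquadrics.
\newblock {\em Inventiones mathematicae}, 174(2):233--253, 2008.

\bibitem[EH87]{EH87}
David Eisenbud and Joe Harris.
\newblock On varieties of minimal degree (a centennial account).
\newblock In {\em Algebraic Geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1, pages 3--13. American Mathematical Society, 1987.

\bibitem[Fig22]{Fig22}
Jo\~ao~Paulo Figueredo.
\newblock Del {P}ezzo foliations with log canonical singularities.
\newblock {\em Journal of Pure and Applied Algebra}, 226(5):106926, 2022.
\newblock Numbering as in arXiv:1909.03401.

\bibitem[Fjn11]{Fujino}
Osamu Fujino.
\newblock Fundamental theorems for the log minimal model program.
\newblock {\em Publications of the Research Institute for Mathematical Sciences}, 47(3):727--789, 2011.

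\bibitem[Fuj87]{Fuj87}
Takao Fujita.
\newblock On polarized manifolds whose adjoint bundles are not semipositive.
\newblock In {\em Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. 10, pages 167--178. North-Holland, 1987.

\bibitem[Fuj90]{Fuj90}
Takao Fujita.
\newblock {\em Classification Theories of Polarized Varieties}.
\newblock London Mathematical Society Lecture Note Series 155. Cambridge University Press, 1990.

\bibitem[Ion86]{Ion86}
Paltin Ionescu.
\newblock Generalized adjunction and applications.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 99(3):457--472, 1986.

\bibitem[Kol96]{Kol96}
J\'anos Koll\'ar.
\newblock {\em Rational Curves on Algebraic Varieties}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 32. Springer, 1996.

\bibitem[Kol13]{Kol13}
J\'anos Koll\'ar.
\newblock {\em Singularities of the Minimal Model Program}.
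\newblock Cambridge Tracts in Mathematics 200. Cambridge University Press, 2013.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld.
\newblock {\em Positivity in Algebraic Geometry II}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 49. Springer, 2004.

\bibitem[PS98]{PS98}
Thomas Peternell and Fernando Serrano.
\newblock Threefolds with nef anticanonical bundles.
\newblock {\em Collectanea Mathematica}, 49(2-3):465--517, 1998.

\end{thebibliography}

\end{document}
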